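\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\title{On pockets of large diffusivity: a criterion for convergence and the exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusions whose diffusivity tends to infinity in finitely many pockets. Freidlin, Koralov, and Wentzell proved that, for smooth pockets and a smooth scalar coefficient vanishing quadratically at the boundary, the process converges once each pocket is collapsed to a point. We give a necessary and sufficient condition for this conclusion, for arbitrary compact pockets of positive volume and bounded measurable matrix coefficients. The same condition is equivalent to uniform convergence of the transition densities. For $C^2$ pockets and any monotone profile of degeneration, we find the exact order of the error. When the condition fails, a limit still exists for every initial point in dimensions one and two, but need not exist in higher dimensions.
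\end{abstract}

\section{Introduction}

Let $K_1,\dots,K_n$ be disjoint compact subsets of $\T=\mathbb{R}^d/\mathbb{Z}^d$, each of positive Lebesgue measure. We call them pockets, put $K=\bigcup_k K_k$, and assume that $U=\T\setminus K$ is not empty. Let $a$ be a bounded measurable function that takes values in symmetric non-negative definite matrices and vanishes on $U$. For $0<\eps\le 1$, denote by $X^{x,\eps}_t$ the diffusion that starts at $x$ and has the generator
\[
\tfrac12\nabla\cdot(\sigma\nabla u),\qquad \sigma=I+\eps^{-1}a.
\]
These are our only standing assumptions. Collapsing each $K_k$ to a point $d_k$ produces a compact metrizable space $U'$. We write $\varphi:\T\to U'$ for the projection and study $Y^{x,\eps}_t=\varphi(X^{x,\eps}_t)$ as $\eps\downarrow0$.

Freidlin, Koralov, and Wentzell \cite{FKW} treated the case where the pockets are closures of domains $D_k$ with $C^3$ boundaries, and $a$ is a scalar function of class $C^3(\overline D_k)$ comparable to $\dist(x,\partial D_k)^2$. They proved that $Y^{x,\eps}$ converges weakly for every $x$, and that the limit is a diffusion on $U'$ starting at $\varphi(x)$. Our aim is to determine exactly when this is true, and how fast the convergence is.

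The picture behind the results is the following. For small $\eps$, the process should forget its position in a pocket as soon as it gets there. This can go wrong in two ways. The fast motion may fail to connect different parts of the pocket. Or the pocket may be so thin at one of its points that a Brownian particle started there stays out of the pocket for a while. We show that there are no other obstructions.

To guess the size of the error, view $\sigma$ as a conductivity. If $a$ is of order $\omega(r)$ at distance $r$ from the boundary, then the core of the pocket is separated from $U$ by a layer whose resistance per unit area is of order
\begin{equation}\label{rho}
\rho=\rho(\eps)=\int_0^1\frac{\eps\,dr}{\eps+\omega(r)}.
\end{equation}
We prove that $\rho$ is the exact order of the error in the transition densities. In the setting of \cite{FKW}, this order is $\sqrt\eps$.

Besides \cite{FKW}, the closest work is that of Chen and Peng \cite{CP}. They approximate symmetric processes with darning \cite{CF}, by increasing the conductance on compact sets among other methods, and derive convergence of finite-dimensional distributions from $L^2$ convergence of semigroups. The $L^2$ theory rests on monotone convergence of forms \cite{Si}; for large diffusivity, see \cite{RB,HL}. We claim no novelty for that part (Lemma~\ref{L2}) or for the limiting process. It does not determine what happens from a given point of a pocket, as the example in Section~\ref{secex} shows. Carvalho and Pires \cite{CaP} obtained an upper bound on the rate, in the energy norm, for a one-dimensional model.

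The passage from $L^2$ convergence to uniform convergence has a counterpart for Dirichlet problems on varying domains \cite{AD,BD}. Our estimates use the truncations of De Giorgi and Stampacchia \cite{Sta} and Agmon's exponential weights \cite{Ag}. The main difficulty with the rate is that the ellipticity ratio of $\sigma$ is unbounded while $a$ is only measurable, so explicit barriers inside the pockets, such as the one in \cite{FKW}, are not available. We replace them by a summation over dyadic layers.

\section{The limiting process and the main results}\label{secmain}

We identify functions on $U'$ with functions on $\T$ that are constant on each pocket. The Lebesgue measure of a set $A$ is $|A|$, and $\|\cdot\|_{p\to q}$ is the operator norm from $L^p(\T)$ to $L^q(\T)$. On $H^1=H^1(\T)$, consider the forms
\[
\cE^\eps(u,v)=\int uv+\frac12\int\sigma\nabla u\cdot\nabla v,\qquad
\cE(u,v)=\int uv+\frac12\int\nabla u\cdot\nabla v .
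\]
Let $T^\eps_t$ be the semigroup of $X^{x,\eps}_t$ and $R^\eps=\int_0^\infty e^{-t}T^\eps_t\,dt$. Thus $\cE^\eps(R^\eps f,v)=\int fv$ for $v\in H^1$.

By the De Giorgi--Nash theory \cite{GT,St}, the process has continuous paths and a continuous symmetric transition density $p^\eps_t(x,y)$. For $|f|\le1$, the function $R^\eps f$ is H\"older continuous, with bounds depending on $d$ and $\eps^{-1}\|a\|_\infty$. Nash's estimate $p^\eps_t\le C(1+t^{-d/2})$ uses only the inequality $\sigma\ge I$. Integrating it in time gives, uniformly in $\eps$,
\begin{equation}\label{nash}
\|R^\eps\|_{d\to\infty}\le C,\qquad \|(R^\eps)^d\|_{2\to\infty}\le C .
\end{equation}

Let $\cC$ be the algebra of smooth functions that are constant near each pocket. It is dense in $C(U')$. Choose $\chi_k\in\cC$ equal to one near $K_k$ and to zero near the other pockets. Define two closed subspaces $\cH_K\subset\cH$ of $H^1$ by
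\[
\cH=\{u: a\nabla u=0\ \text{a.e.}\},\qquad \cH_K=H^1_0(U)+\operatorname{span}(\chi_1,\dots,\chi_n).
\]
The space $\cH_K$ consists of the functions whose quasi-continuous versions are constant quasi-everywhere on each pocket. Let $W^x_t$ be the Wiener process starting at $x$, and let $\tau=\inf\{t>0:W^x_t\in K\}$. The two obstructions described above are excluded by the following conditions.

\medskip
(C1) $\cH=\cH_K$.

(C2) For every $x\in K$, $\tau=0$ almost surely.
\medskip

Condition (C2) says that $U$ is regular for the Dirichlet problem, and it can be checked by Wiener's test. Put $w_k(x)=\E(e^{-\tau};W^x_\tau\in K_k)$. We recall the classical fact that, under (C2), for bounded $f$ and constants $c_k$, the function
\begin{equation}\label{rep}
u(x)=\E\int_0^\tau e^{-t}f(W^x_t)\,dt+\sum_k c_kw_k(x)
\end{equation}
belongs to $C(U')\cap\cH_K$. It is the only element of $\cH_K$ that equals $c_k$ on each $K_k$ and solves $u-\frac12\Delta u=f$ in $U$.

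For $f\in L^2$, define $Rf\in\cH$ by $\cE(Rf,v)=\int fv$, $v\in\cH$. The operator $R$ is compact and self-adjoint, with spectrum in $[0,1]$. Let $F_t(\mu)=e^{t-t/\mu}$ and $F_t(0)=0$. Then $T^\eps_t=F_t(R^\eps)$, and we put $T_t=F_t(R)$. Finally, let $\mathbf m$ be the image of the Lebesgue measure under $\varphi$, so that $\mathbf m(\{d_k\})=|K_k|$.

\begin{theorem}\label{main}
The following statements are equivalent.

{\rm (i)} For every $x\in\T$, the law of $Y^{x,\eps}$ on $C([0,\infty),U')$ converges weakly as $\eps\downarrow0$, and the limit depends only on $\varphi(x)$.

{\rm (ii)} For every $t>0$, the densities $p^\eps_t$ converge uniformly on $\T\times\T$ to a function $p_t\in C(U'\times U')$.

{\rm (iii)} Conditions {\rm (C1)} and {\rm (C2)} hold.

In this case, $p_t$ is the transition density, with respect to $\mathbf m$, of a Feller diffusion $Y$ on $U'$ with the semigroup $T_t$. Moreover, $Y^{x_\eps,\eps}$ converges weakly to $Y^{\varphi(x)}$ whenever $x_\eps\to x$.
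\end{theorem}

The process $Y$ has the Dirichlet form $\frac12\int_U|\nabla u|^2$, with domain $\cH_K$, on $L^2(U',\mathbf m)$. It is the sticky Brownian motion with darning of \cite{CP}. For smooth pockets, Green's formula shows that a function $u\in C(U')\cap C^2(\overline U)$ with $\Delta u=g_k$ on $\partial K_k$ is in the domain of the generator exactly when
\[
\int_{\partial K_k}\partial_\nu u\,dS+g_k|K_k|=0,\qquad k=1,\dots,n,
\]
where $\nu$ is the normal exterior to $U$. This is the gluing condition of \cite{FKW}, except that the arXiv version of that paper has an extra factor $1/2$ in the second term. The constant above is forced by the invariance of the Lebesgue measure for $X^{x,\eps}_t$.

When the pockets are closures of domains, the criterion is purely geometric.

\begin{corollary}\label{dom}
Let $K_k=\overline D_k$, where the $D_k$ are connected open sets, and let $D=\bigcup_kD_k$. Suppose that $a$ is positive definite a.e.\ in $D$ and vanishes outside $D$. Then {\rm (i)--(iii)} hold if and only if the Wiener process started at any point of $\partial D$ enters $D$ immediately.
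\end{corollary}

This covers all domains with an interior cone condition. It also covers all planar domains, since the planar Wiener process immediately makes loops around its starting point. No continuity of $a$, and no bound on its rate of degeneration, is needed. In dimension $d\ge3$, a pocket with an outward Lebesgue spine violates the condition.

Next we give the rate. The symbol $\|\cdot\|_{TV}$ denotes the total variation norm.

\begin{theorem}\label{rate}
In the setting of Corollary~\ref{dom}, let the domains $D_k$ be of class $C^2$. Suppose that, for a constant $\Lambda$ and a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$,
\[
\Lambda^{-1}\omega(\dist(x,\partial D))\,I\le a(x)\le\Lambda\,\omega(\dist(x,\partial D))\,I\quad\text{a.e. in }D.
\]
Then for each $t>0$ there is $C$ such that, for all small $\eps$, with $\rho$ given by \eqref{rho},
\[
C^{-1}\rho(\eps)\le\sup_x\big\|\mathrm{Law}(Y^{x,\eps}_t)-\mathrm{Law}(Y^{\varphi(x)}_t)\big\|_{TV}
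\le\sup_{x,y}|p^\eps_t(x,y)-p_t(x,y)|\le C\rho(\eps).
\]
\end{theorem}

For $\omega(r)=r^\alpha$, the rate is $\eps$ if $0\le\alpha<1$, $\eps\log(1/\eps)$ if $\alpha=1$, and $\eps^{1/\alpha}$ if $\alpha>1$. For $\omega(r)=e^{-1/r}$, it is $1/\log(1/\eps)$. These are rates for the laws at a fixed time; we do not estimate a distance between measures on the path space.

One might hope to dispense with (C1) and (C2) altogether by allowing the limit to depend on $x$ rather than on $\varphi(x)$. The answer depends on the dimension.

\begin{theorem}\label{nohyp}
{\rm (a)} Under the standing assumptions alone, the law of $Y^{x,\eps}$ converges weakly for every $x\in U$. If $d\le2$, it converges for every $x\in\T$.

{\rm (b)} If $d\ge3$, there are a domain $D$, a scalar function $a\in C^\infty(\T)$ with $\{a>0\}=D$, and a point $x_0\in\partial D$ such that, for the single pocket $\overline D$, the law of $Y^{x_0,\eps}$ has no weak limit.
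\end{theorem}

\section{The criterion for convergence}\label{seccrit}

The sufficiency of (C1) and (C2) rests on the following proposition. The lemmas used in this section are stated where they are first needed and are proved at its end. None of them assumes (C1) or (C2).

\begin{proposition}\label{unif}
Under {\rm (C1)} and {\rm (C2)}, $\|R^\eps-R\|_{\infty\to\infty}\to0$ as $\eps\downarrow0$.
\end{proposition}

\noindent{\it Proof.} We need convergence in $L^2$, and a maximum principle whose constant does not depend on $\eps$.

\begin{lemma}\label{L2}
If $\eps_j\to0$ and $f_j\to f$ weakly in $L^2$, then $R^{\eps_j}f_j\to Rf$ in $L^2$. Consequently, $\|R^\eps-R\|_{2\to2}\to0$, the bounds \eqref{nash} hold for $R$, and $\|R\|_{\infty\to\infty}\le1$.
\end{lemma}

\begin{lemma}\label{mp}
Let $v=R^\eps f$ with $f$ bounded, let $V$ be open, and suppose that $v\le\theta$ on $\partial V$. Then $v\le\theta+C\|f-\theta\|_\infty|V|^{1/d}$ in $V$, where $C$ depends only on $d$.
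\end{lemma}

Suppose that $\eps_j\to0$, $|f_j|\le1$, and $f_j\to f$ weakly. We claim that $R^{\eps_j}f_j\to Rf$ uniformly. By (C1), the function $u=Rf$ belongs to $\cH_K$, and it solves $u-\frac12\Delta u=f$ in $U$. By (C2) and \eqref{rep}, $u\in C(U')$. Given $\theta>0$, choose $g\in\cC$ with $|g-u|\le\theta$. Since $a\nabla g=0$,
\[
v_j:=R^{\eps_j}f_j-g=R^{\eps_j}\big(f_j-g+\tfrac12\Delta g\big).
\]
By Lemma~\ref{L2}, the measure of the open set $V_j=\{v_j>2\theta\}$ tends to zero. Lemma~\ref{mp} then gives $v_j\le2\theta+o(1)$ everywhere. The same argument applies to $-v_j$, and the claim follows.

If the proposition were false, there would be $\theta>0$, $\eps_j\to0$, and a weakly convergent sequence with $|f_j|\le1$ and $\|(R^{\eps_j}-R)f_j\|_\infty\ge\theta$. Applying the claim to each fixed $f_j$, we find $\eps_j'\to0$ with $\|(R^{\eps'_j}-R)f_j\|_\infty\le\theta/2$. But $R^{\eps_j}f_j$ and $R^{\eps_j'}f_j$ have the same uniform limit, which is a contradiction. \qed

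\medskip
Two more lemmas take us from resolvents to densities and to paths.

\begin{lemma}\label{ker}
For each $t>0$, $\|T^\eps_t-T_t\|_{1\to\infty}\le C_t\|R^\eps-R\|_{\infty\to\infty}$.
\end{lemma}

\begin{lemma}\label{tight}
The laws of $Y^{x,\eps}$, $x\in\T$, $0<\eps\le1$, are tight in $C([0,\infty),U')$. Also, $|T^\eps_tg-g|\le t\|\Delta g\|_\infty/2$ for $g\in\cC$.
\end{lemma}

\noindent{\it Proof of Theorem~\ref{main}.} Assume (iii). By Proposition~\ref{unif} and Lemma~\ref{ker}, $p^\eps_t$ converges uniformly to a continuous symmetric kernel $p_t$ of $T_t$. For bounded $f$, the bound \eqref{nash} for $R$ shows that $T_tf$ is the image of a bounded function under $R$. Hence $T_tf\in C(U')$. It follows that $p_t(\cdot,y)$ is constant on each pocket, which proves (ii).

Assume (ii), and let $x_\eps\to x$. The finite-dimensional distributions of $Y^{x_\eps,\eps}$ converge to those determined by $p_t$ and the initial point $\varphi(x)$. By Lemma~\ref{tight}, the laws converge weakly, and the limiting semigroup is strongly continuous on $C(U')$. This proves (i) and the last assertions of the theorem.

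Now assume (i). For $f\in C(U')$, the quantity $R^\eps f(x)=\E\int_0^\infty e^{-t}f(Y^{x,\eps}_t)\,dt$ converges for every $x$ to a limit $u(x)$ that depends only on $\varphi(x)$. By \eqref{nash} and approximation in $L^d(\mathbf m)$, the same is true for every bounded Borel function $f$ on $U'$. By Lemma~\ref{L2}, $u=Rf$ a.e. Let $c_k$ be the value of $u$ on $K_k$.

The function $u_\eps=R^\eps f$ is continuous and solves $u_\eps-\frac12\Delta u_\eps=f$ in $U$. Therefore, for $x\in U$,
\[
u_\eps(x)=\E\Big(\int_0^\tau e^{-t}f(W^x_t)\,dt+e^{-\tau}u_\eps(W^x_\tau)\Big).
\]
This identity also holds for $x\in K$. It is trivial if $\tau=0$ a.s. Otherwise $\tau>0$ a.s.\ by Blumenthal's law; we then apply the identity at the point $W^x_t$ on the event $\{\tau>t\}$ and let $t\downarrow0$. Sending $\eps$ to zero, we see that $u$ satisfies \eqref{rep} at every point.

To prove (C2), take $f=1_{K_l}$. Then $u\ge0$ and $\int u=|K_l|>0$. The function $(u-c_l)_+$ belongs to $\cH$ and vanishes on $K_l$, so $\cE(u,(u-c_l)_+)=0$. Hence $u\le c_l$ a.e. Since the pockets have positive measure, $c_l=\max_kc_k>0$. For $x\in K_l$, the integral in \eqref{rep} vanishes, and we get $c_l\le c_l\,\E e^{-\tau}$. Thus $\tau=0$ a.s.

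It remains to prove (C1). By (C2) and \eqref{rep}, $Rf\in\cH_K$ for every bounded Borel $f$ on $U'$. Let $v\in\cH$ be $\cE$-orthogonal to $\cH_K$. Then $\int fv=\cE(Rf,v)=0$ for all such $f$, so
\begin{equation}\label{orth}
v=0\ \text{a.e. in }U,\qquad \int v=0.
\end{equation}
The function $|v|$ also lies in $\cH$. Write $|v|=v_1+v_2$, where $v_1\in\cH_K$ and $v_2$ is orthogonal to $\cH_K$. Since $v_2$ satisfies \eqref{orth}, $v_1$ vanishes in $U$. Also, $\nabla v_1=0$ a.e.\ on $K$. So $v_1$ is constant on the torus, and hence zero. Therefore $\int|v|=\int v_2=0$, and $\cH=\cH_K$. \qed

\medskip
\noindent{\it Proof of Corollary~\ref{dom}.} Here $\cH$ consists of the functions that are a.e.\ constant on each $D_k$. We use standard facts on quasi-continuous versions and equilibrium potentials \cite[Chapters 2 and 4]{FOT}.

If the stated condition holds, then (C2) holds and $K$ is the fine closure of $D$. Let $u\in H^1$ vanish a.e.\ in $D$. Its quasi-continuous version vanishes quasi-everywhere in $D$ and is finely continuous quasi-everywhere. It therefore vanishes quasi-everywhere on $K$, which means that $u\in H^1_0(U)$. This gives (C1).

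Conversely, assume (iii), and let $\tau_D=\inf\{t>0:W^x_t\in D\}$. The function $\E e^{-\tau_D}$ minimizes $\cE(v,v)$ among the $v$ equal to one a.e.\ in $D$. The function $\E e^{-\tau}$ minimizes it over $1+H^1_0(U)$. By (C1), the two classes coincide. So the two functions agree a.e., and hence everywhere, since both are $1$-excessive. By (C2), $\tau_D=0$ a.s.\ for each $x\in K$. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{nohyp}(a).} The family $\{R^\eps f:|f|\le1,\ 0<\eps\le1\}$ is bounded in $H^1$. It is equicontinuous at each point of $U$, by interior estimates for the Laplacian. If $d=1$, it is equicontinuous everywhere by the Sobolev embedding. If $d=2$, each member $u$ of the family satisfies
\[
\int_r^{\sqrt r}\big(\osc_{\partial B(x,t)}u\big)^2\,\frac{dt}t\le2\pi\int|\nabla u|^2\le C
\]
for small $r$. Choosing a suitable circle and applying Lemma~\ref{mp} to $\pm u$, we get $\osc_{B(x,r)}u\le C|\log r|^{-1/2}$. So the family is again equicontinuous everywhere.

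For $f_i\in C(U')$ and $0<t_1<\dots<t_l$, we have $\E\prod_if_i(Y^{x,\eps}_{t_i})=T^\eps_{t_1}g_\eps(x)$, where $g_\eps=f_1T^\eps_{t_2-t_1}(f_2\cdots)$. By Lemma~\ref{L2}, $T^\eps_{t_1}g_\eps$ converges in $L^2$. By \eqref{nash}, these functions are images under $R^\eps$ of uniformly bounded functions. They therefore converge at each point of equicontinuity. Lemma~\ref{tight} completes the proof. \qed

\medskip
We now prove the four lemmas.

\medskip
\noindent{\it Proof of Lemma~\ref{L2}.} The functions $u_j=R^{\eps_j}f_j$ are bounded in $H^1$, and $\int a\nabla u_j\cdot\nabla u_j\le C\eps_j$. Hence every weak limit point lies in $\cH$. For $v\in\cH$, we have $\cE(u_j,v)=\int f_jv$, so the only limit point is $Rf$. Rellich's theorem gives convergence in $L^2$. Since $R$ is compact, convergence in norm follows. The bounds pass to the limit. \qed

\medskip
\noindent{\it Proof of Lemma~\ref{mp}.} Let $w=R^\eps(|f-\theta|1_V)\ge0$. By continuity, $\psi=(v-\theta-w)_+1_V$ belongs to $H^1_0(V)$. Then
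\[
\cE^\eps(\psi,\psi)=\cE^\eps(v-\theta-w,\psi)=\int(f-\theta-|f-\theta|)\psi\le0 .
\]
Thus $v\le\theta+w$ in $V$, and \eqref{nash} gives the required bound on $w$. \qed

\medskip
\noindent{\it Proof of Lemma~\ref{ker}.} Put $B=R^\eps-R$ and $\beta=\|B\|_{\infty\to\infty}$. By symmetry and interpolation, $\|B\|_{2\to2}\le\beta$. In each term of the sum
\[
(R^\eps)^{2d}-R^{2d}=\sum_{j=0}^{2d-1}(R^\eps)^jBR^{2d-1-j},
\]
one of the two exponents is at least $d$. By \eqref{nash}, the sum has norm at most $C\beta$ from $L^2$ to $L^\infty$. By duality, the same is true from $L^1$ to $L^2$.

On $[0,1]$, write $F_t(\mu)=\mu^{2d}G(\mu)\mu^{2d}$ with $G\in C^\infty_c(\mathbb R)$. Fourier inversion and the inequality $\|e^{i\lambda R^\eps}-e^{i\lambda R}\|_{2\to2}\le|\lambda|\beta$ give $\|G(R^\eps)-G(R)\|_{2\to2}\le C_t\beta$. Now replace $R^\eps$ by $R$ in the three factors of $T^\eps_t=(R^\eps)^{2d}G(R^\eps)(R^\eps)^{2d}$, one factor at a time. \qed

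\medskip
\noindent{\it Proof of Lemma~\ref{tight}.} For $g\in\cC$, we have $g=R^\eps(g-\frac12\Delta g)$, and the same holds for $g^2$. Hence $g(X^{x,\eps}_t)-\frac12\int_0^t\Delta g(X^{x,\eps}_{t'})\,dt'$ is a continuous martingale with quadratic variation $\int_0^t|\nabla g|^2(X^{x,\eps}_{t'})\,dt'$. This gives the second statement. It also gives $\E|g(Y^{x,\eps}_t)-g(Y^{x,\eps}_{t'})|^4\le C_g|t-t'|^2$ for $|t-t'|\le1$. Tightness follows, since $U'$ is compact and $\cC$ is dense in $C(U')$. \qed

\section{The rate of convergence}\label{secrate}

In this section we work under the assumptions of Theorem~\ref{rate}. Conditions (C1) and (C2) then hold by Corollary~\ref{dom}. Constants do not depend on $\eps$, which is always small.

Let $h$ be the signed distance to $\partial D$, positive in $D$. Fix a small $r_*>0$ such that normal coordinates are defined in $\{|h|\le4r_*\}$. Put $s(r)=1+\omega(r)/\eps$ for $r>0$ and $s(r)=1$ for $r\le0$. Inside integrals over subsets of $\T$, the letter $s$ stands for $s(h)$. The matrix $\sigma$ is comparable to $s(h)I$, uniformly in $\eps$. Moreover, $\rho\to0$ and
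\[
r_*\rho\le\int_0^{r_*}\frac{dr}{s(r)}\le\rho,\qquad \eps\le C\rho .
\]
We will use the Sobolev inequality in the form
\begin{equation}\label{sob}
\|v^2\|_{d/(d-1)}\le C\int|v||\nabla v|,
\end{equation}
valid for $v\in H^1$ vanishing where $|h|\ge3r_*$. The main step is the following estimate.

\begin{proposition}\label{oscp}
If $|f|\le1$, then $\osc_{K_k}R^\eps f\le C\rho$ for each $k$.
\end{proposition}

\noindent{\it Proof.} Given a large $N$, choose $\delta=2^{-J}r_*$, with $J\ge1$ an integer, such that $N\rho\le\delta<2N\rho$. For $0\le j\le J$, let
\[
r_j=2^j\delta,\qquad S_j=\{-2\delta<h<r_j\}.
\]
Let $z_j$ be the solution of $\nabla\cdot(\sigma\nabla z_j)=0$ in $S_j$ that equals one on $\{h=-2\delta\}$ and zero on $\{h=r_j\}$. We extend it by zero to $\{h\ge r_j\}$. Thus $z_J$ is the probability of moving $2\delta$ away from the pocket before reaching its core. The next two lemmas are proved at the end of the section.

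\begin{lemma}\label{escape}
There is $N$ such that $z_J\le1/2$ on $K$ for all small $\eps$.
\end{lemma}

\begin{lemma}\label{exit}
With this $N$, the solution of $-\frac12\nabla\cdot(\sigma\nabla\xi)=1$ in $S_J$, $\xi=0$ on $\partial S_J$, satisfies $\xi\le C\rho$.
\end{lemma}

Let $u=R^\eps f$. Then $|u|\le1$ and $|\frac12\nabla\cdot(\sigma\nabla u)|\le2$. Let $c$ be the value of $u$ at some point of $D_k\cap\{h\ge r_*\}$, and put $M=\max_{K_k}|u-c|$.

First consider the core of the pocket. Testing the equation with $u-c$ truncated at the levels $\pm M$, we get $\int_{D_k}\sigma\nabla u\cdot\nabla u\le4M$. On the connected set $D_k\cap\{h>r_*/2\}$, the matrix $\eps\sigma$ is elliptic and bounded, uniformly in $\eps$. The Poincar\'e inequality and the interior $L^2$--$L^\infty$ estimate \cite[Theorem 8.17]{GT} give
\[
|u-c|\le C(\sqrt{\eps M}+\eps)\qquad\text{on }D_k\cap\{h\ge r_*\}.
\]

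Next consider the part of $\{-r_*<h<0\}$ adjacent to $D_k$. There $|\Delta u|\le4$. For suitable constants, the function $b=C_1(1-e^{C_2h})$ satisfies $\Delta b\le-4$ in this set, and $b\ge2$ where $h=-r_*$. Hence $|u-c|\le M+b$ in this set. In particular, $|u-c|\le M+C\delta$ where $h=-2\delta$.

The maximum principle in the part of $S_J$ adjacent to $\partial D_k$ now yields
\[
|u-c|\le(M+C\delta)z_J+C(\sqrt{\eps M}+\eps)+2\xi .
\]
By the two lemmas, $M\le M/2+C\sqrt{\eps M}+C\rho$. Therefore $M\le C\rho$. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{rate}.} The middle inequality is clear. For the upper bound, let $|f|\le1$ and $e=R^\eps f-Rf$. Write $e=\sum_kc_kw_k+e'$, where $c_k$ is one of the values of $e$ on $K_k$. By Proposition~\ref{oscp}, $|e'|\le C\rho$ on $K$. Since $e'-\frac12\Delta e'=0$ in $U$, this bound holds everywhere.

Both $\cE(R^\eps f,\chi_l)$ and $\cE(Rf,\chi_l)$ are equal to $\int f\chi_l$, so $\cE(e,\chi_l)=0$. Also, $\cE(w_k,\chi_l)=\cE(w_k,w_l)$, because $w_l-\chi_l\in H^1_0(U)$. Therefore
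\[
\sum_kc_k\,\cE(w_k,w_l)=-\int e'\big(\chi_l-\tfrac12\Delta\chi_l\big)=O(\rho).
\]
The Gram matrix on the left is invertible and does not depend on $\eps$, so $|c_k|\le C\rho$. We have shown that
\begin{equation}\label{resrate}
\|R^\eps-R\|_{\infty\to\infty}\le C\rho ,
\end{equation}
and the upper bound follows from Lemma~\ref{ker}.

We turn to the lower bound. The eigenfunctions of $R$ with positive eigenvalues span $L^2(U',\mathbf m)$. They belong to $C(U')$ by \eqref{nash} and \eqref{rep}, and the eigenvalue one corresponds only to constants. Since $1_{K_1}$ is not constant, there is an eigenfunction $\psi$ with $R\psi=\mu\psi$, $0<\mu<1$, $\|\psi\|_2=1$, and $\psi(d_1)\ne0$. Put $e=(R^\eps-R)\psi$. For $v\in H^1$,
\[
\cE^\eps(e,v)=\int\psi v-\mu\,\cE(\psi,v).
\]
The right side vanishes for $v\in\cH$. Taking $v=\psi$ gives $\cE(\psi,e)=\cE^\eps(e,\psi)=0$. Taking $v=e$ then gives $\cE^\eps(e,e)=\int\psi e$.

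Now let $v=\int_0^{\min(h,r_*)}dr/s(r)$ in $D_1$, and $v=0$ elsewhere. Then $\cE^\eps(v,v)\le C\rho$, while
\[
|\cE^\eps(e,v)|=(1-\mu)|\psi(d_1)|\int v\ge C^{-1}\rho .
\]
By the Cauchy--Schwarz inequality, $\int\psi e=\cE^\eps(e,e)\ge C^{-1}\rho$.

On $[0,1]$, we have $F_t(\lambda)\ge F_t(\mu)+F_t'(\mu)(\lambda-\mu)-C(\lambda-\mu)^2$, and $F_t'(\mu)>0$. Since $(R^\eps-\mu)\psi=e$, the spectral theorem and \eqref{resrate} give
\[
\int\psi\,(T^\eps_t-T_t)\psi\ge F'_t(\mu)\int\psi e-C\|e\|_2^2\ge C^{-1}\rho-C\rho^2 .
\]
The left side is at most $\|\psi\|_\infty^2$ times the supremum of the total variation distances in the statement. This proves the lower bound. \qed

\medskip
It remains to prove the two lemmas.

\medskip
\noindent{\it Proof of Lemma~\ref{escape}.} In this proof, constants do not depend on $N$ or $j$. Volume integrals are taken over $\{h>-\delta\}$ or over the indicated part of this set. Fix $0\le j\le J$ and write $r=r_j$, $z=z_j$. For a point $x$ and a small $\kappa\in(0,1]$, let $\eta(y)=\exp(-\kappa\dist(y,x)/r)$. The surface integral of $\eta^2$ over each level set $\{h=t\}$, $|t|\le r_*$, is at most $C_\kappa r^{d-1}$.

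\smallskip
{\it Step 1: two weighted inequalities.} If $v\in H^1(\{h>-\delta\})$ vanishes where $h\ge r$, then
\begin{equation}\label{poin}
\int\eta^2sv^2\le Cr^2\int\eta^2s|\nabla v|^2,\qquad
\int sv^2\le C|\{v\ne0\}|^{2/d}\int s|\nabla v|^2,
\end{equation}
with $C$ independent of $\kappa$. Indeed, $s$ is non-decreasing, so $s(h)$ is a positive superposition of the indicators of the sets $\{h>t\}$, $t\ge-\delta$. It suffices to prove both inequalities with such an indicator in place of $s$, uniformly in $t<r$. The first follows by integration along the normals, on which $\eta$ varies by a bounded factor. For the second, reflect $v$ evenly across $\{h=t\}$ in normal coordinates, and apply \eqref{sob} and H\"older's inequality.

\smallskip
{\it Step 2: a local bound.} If $j\ge1$ and $h(x)\ge r/2$, then
\begin{equation}\label{loc}
z(x)^2\le\frac{C}{s(r/4)\,r^d}\int_{B(x,r/4)}sz^2 .
\end{equation}
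For $\lambda>0$, put $B_i=B(x,(1+2^{-i})r/8)$, $\lambda_i=(1-2^{-i})\lambda$, and
\[
y_i=\frac1{s(r/4)\lambda^2r^d}\int_{B_i}s(z-\lambda_i)_+^2 .
\]
Let $\zeta$ be a standard cutoff between $B_{i+1}$ and $B_i$, and let $v=\zeta(z-\lambda_{i+1})_+$. Testing the equation with $\zeta v$ gives
\[
\int s|\nabla v|^2\le C4^ir^{-2}\int_{B_i}s(z-\lambda_i)_+^2.
\]
Since $s\ge s(r/4)$ on $B_0$, we also have $|\{v\ne0\}|\le4^{i+1}r^dy_i$. The second inequality in \eqref{poin} now gives $y_{i+1}\le C64^iy_i^{1+2/d}$. Hence $y_i\to0$, and so $z(x)\le\lambda$, provided that $y_0$ is less than a certain constant. This proves \eqref{loc}.

\smallskip
{\it Step 3: a truncated energy estimate.} We claim that $\kappa$ can be fixed so that, for every $x$ and every $\lambda>0$, the function $\bar z=\min(z,\lambda)$ satisfies
\begin{equation}\label{en}
\int\eta^2s\big(|\nabla\bar z|^2+r^{-2}\bar z^2\big)\le\frac{C\lambda r^{d-1}}\delta+\frac C{r^2}\int_{\{z>\lambda\}}\eta^2sz^2 .
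\end{equation}
Let $\Phi(z)=\lambda z/(\lambda+z)$. Then $\Phi\le\lambda$, $\Phi^2/\Phi'=z^2$, and $\Phi'\ge1/4$ for $z\le\lambda$. Multiply the equation by $\eta^2\Phi(z)$ and integrate over $\{-\delta<h<r\}$. The function $z$ is harmonic in $\{-2\delta<h<0\}$ and takes values in $[0,1]$, so $|\nabla z|\le C/\delta$ on $\{h=-\delta\}$. The boundary term is therefore at most $C_\kappa\lambda r^{d-1}/\delta$. By Young's inequality,
\[
\int\eta^2\Phi'(z)\,\sigma\nabla z\cdot\nabla z\le\frac{C_\kappa\lambda r^{d-1}}\delta+4\int z^2\,\sigma\nabla\eta\cdot\nabla\eta .
\]
Since $|\nabla\eta|\le\kappa\eta/r$, it follows that
\[
\int\eta^2s|\nabla\bar z|^2\le\frac{C_\kappa\lambda r^{d-1}}\delta+\frac{C\kappa^2}{r^2}\Big(\int\eta^2s\bar z^2+\int_{\{z>\lambda\}}\eta^2sz^2\Big).
\]
For small $\kappa$, the first inequality in \eqref{poin} absorbs the term containing $\bar z^2$ and yields \eqref{en}.

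\smallskip
{\it Step 4: summation over the layers.} Put $m_i=0$ for $i<0$, $m_0=1$, and
\[
m_j=\sup\{z_j(x):h(x)\ge r_{j-1}\}\quad(1\le j\le J),\qquad M_{j,l}=m_{j-l}+\dots+m_j .
\]
The maximum principle in $S_{j-1}$ gives
\begin{equation}\label{step}
z_j\le z_{j-1}+m_j\qquad\text{on }\{h\ge-2\delta\}.
\end{equation}
Let $L_0=\{-\delta<h<r_0\}$, and let $L_i=\{r_{i-1}\le h<r_i\}$ for $i\ge1$. Iterating \eqref{step}, we find that $z_j\le M_{j,l}$ on $L_{j-l}$ for $0\le l\le j$. For $l=j$, we simply use $z_j\le1$.

Fix an integer $q\ge1$. For $j\ge1$ and $h(x)\ge r/2$, apply \eqref{en} with $\lambda=M_{j,q}$. Within $\{h>-\delta\}$, the set $\{z>\lambda\}$ is covered by the layers $L_{j-l}$ with $q<l\le j$. On such a layer, $s\le s(r/4)$, and the integral of $\eta^2$ is at most $C2^{-l}r^d$. On $B(x,r/4)$, we have $z=\bar z$ and $\eta\ge e^{-1}$. Combining \eqref{loc} with \eqref{en}, and taking the supremum over $x$, we obtain
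\begin{equation}\label{rec}
m_j^2\le Cb_jM_{j,q}+C\sum_{l>q}2^{-l}M_{j,l}^2,\qquad b_j=\frac{r_j}{\delta\,s(r_j/4)},
\end{equation}
with $C$ independent of $q$. By the monotonicity of $s$,
\[
\sum_{j=1}^Jb_j\le\frac8\delta\sum_{j=1}^J\int_{r_j/8}^{r_j/4}\frac{dt}{s(t)}\le\frac8N .
\]
Let $\Sigma=m_1+\dots+m_J$, and note that $\sum_{j=1}^JM_{j,l}\le(l+1)(1+\Sigma)$. Take square roots in \eqref{rec}, sum over $j$, and apply the Cauchy--Schwarz inequality. The result is
\[
\Sigma\le C(1+\Sigma)\Big(\sqrt{\frac{q+1}N}+\sum_{l>q}(l+1)2^{-l/2}\Big).
\]
Choosing first $q$ and then $N$ large, we get $\Sigma\le(1+\Sigma)/5$, that is, $\Sigma\le1/4$. By \eqref{step}, $z_J\le z_0+1/4$.

\smallskip
{\it Step 5: the first layer.} We show that $z_0\le1/4$ on $K$ for large $N$. Let $0<\theta<1/4$ and $h(x)=-\theta\delta$. With $j=0$ and $\lambda=1$, estimate \eqref{en} gives $\int\eta^2s|\nabla z_0|^2\le C\delta^{d-2}$. Recall that $z_0=0$ on $\{h=\delta\}$ and that $\int_0^\delta dt/s(t)\le\rho$. Integration along the normals therefore yields
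\[
\int_{\partial D\cap B(x,\delta)}z_0^2\,dS\le C\rho\,\delta^{d-2}\le C\delta^{d-1}/N .
\]
The function $z_0$ is harmonic in $U\cap B(x,\delta)$. The harmonic measure of this set, seen from $x$, gives mass at most $C\theta$ to $\partial B(x,\delta)$, and has density at most $C(\theta\delta)^{1-d}$ on $\partial D$. Both bounds follow by comparison with the exterior of a ball in $D$ that is tangent to $\partial D$ and has radius comparable to $\delta$. Hence
\[
z_0(x)\le C\theta+C\theta^{1-d}N^{-1/2}.
\]
By the maximum principle, the same bound holds on $\{h\ge-\theta\delta\}$, which contains $K$. Choose $\theta$ small and then $N$ large. \qed

\medskip
\noindent{\it Proof of Lemma~\ref{exit}.} Let $v\in H^1_0(S_J)$. Since $\int_{-2\delta}^{r_*}dt/s(t)\le C\rho$, the maximum of $v^2$ on almost every normal segment is at most $C\rho$ times the integral of $s|\nabla v|^2$ over that segment. Therefore $\int v^2/s\le C\rho^2\int s|\nabla v|^2$. By \eqref{sob} and the Cauchy--Schwarz inequality,
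\[
\|v^2\|_{d/(d-1)}\le C\rho\int s|\nabla v|^2 .
\]
For $\lambda\ge0$, take $v=(\xi-\lambda)_+$, and put $A=\{\xi>\lambda\}$ and $Q(\lambda)=\int v$. The equation gives $\int s|\nabla v|^2\le CQ$. By H\"older's inequality,
\[
Q^2\le|A|^{1+1/d}\|v^2\|_{d/(d-1)}\le C\rho|A|^{1+1/d}Q.
\]
Thus $Q(0)\le C\rho$ and $Q\le C\rho(-Q')^{1+1/d}$ a.e. As long as $Q>0$, the derivative of $Q^{1/(d+1)}$ is at most $-C^{-1}\rho^{-d/(d+1)}$. It follows that $Q(\lambda)=0$ for $\lambda\ge C\rho$. \qed

\section{A pocket for which there is no limit}\label{secex}

In this section we prove Theorem~\ref{nohyp}(b). The idea is to attach smaller and smaller dumbbells to a ball. For some values of $\eps$, a dumbbell carries the process from $x_0$ to a neighborhood of another point $y_0$. For smaller values, it carries the process into the ball.

Let $d\ge3$. Fix a small open ball $O$, and a continuous function $f\not\equiv0$ with $0\le f\le1$ that vanishes on $\overline O$. Call a set $G$ {\it simple} if it is a finite union of open balls and open tubular neighborhoods of segments, $\overline G\subset O$, and the components of $G$ have disjoint closures.

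Such a set satisfies the condition of Corollary~\ref{dom}. By Proposition~\ref{unif}, for every continuous scalar $a\ge0$ with $\{a>0\}=G$, the functions $R^\eps f$ converge uniformly to a function $u_G$ that depends only on $G$. If $G\subset G'$, then $u_{G'}$ is the $\cE$-orthogonal projection of $u_G$ on the functions that are constant on the components of $G'$. For connected $G$, let $c_G$ be the value of $u_G$ on $G$.

Let $G_0$ be a ball with closure in $O$. In $O\setminus\overline G_0$, the function $u_{G_0}$ is positive and solves $u=\frac12\Delta u$, so it is not constant. Choose $\gamma>0$ and a non-degenerate segment $\Gamma=[x_0,y_0]\subset O\setminus\overline G_0$ with $|u_{G_0}(y_0)-c_{G_0}|>3\gamma$. Call a connected simple set $G\supset G_0$ {\it good} if $\overline G\cap\Gamma=\emptyset$ and $|u_G(y_0)-c_G|>3\gamma$.

\begin{lemma}\label{dumb}
For every good $G$, there are simple sets $G'$ and $G''$ such that $G\subset G'\subset G''$, the set $G''$ is good, and $|u_{G'}(x_0)-u_{G''}(x_0)|>2\gamma$. The distance from $x_0$ to $G'$ can be made arbitrarily small.
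\end{lemma}

\noindent{\it Proof.} Fix a small $\theta>0$. Choose $y$ off the line containing $\Gamma$, so close to $y_0$ that $[x_0,y]\subset O\setminus\overline G$ and $|u_G(y)-u_G(y_0)|<\theta$. Fix a polygonal path from $y$ to $G_0$ in $O\setminus\Gamma$. We will choose $b$ small, and then $r$ much smaller than $b$.

Let $x'$ be the point on the continuation of $\Gamma$ beyond $x_0$ with $|x'-x_0|=(1+\theta)r$. Let $P$ be the union of $B(y,b)$, $B(x',r)$, and a neighborhood of $[x',y]$. We take this neighborhood of radius less than $r$, and so thin that $\overline P\cap\Gamma=\emptyset$. Put $G'=G\cup P$, and let $G''$ be the union of $G'$ and the $r$-neighborhood of the polygonal path.

Let $c_P$ be the value of $u_{G'}$ on $P$. Segments have zero capacity when $d\ge3$. So there are functions $0\le\zeta_r\le1$, vanishing on $G$ and equal to one within distance $3r$ of $[x_0,y]$, such that $\|\zeta_r\|_{H^1}\to0$ as $r\to0$. Let $\zeta$ be the maximum of $\zeta_r$ and a standard cutoff between $B(y,b)$ and $B(y,2b)$. The function $u_G-(u_G-u_G(y))\zeta$ is constant on $G$ and on $P$. Since $u_G$ is bounded and is smooth near $y$, the projection property gives
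\[
\|u_{G'}-u_G\|_{H^1}\le C\|(u_G-u_G(y))\zeta\|_{H^1}\le Cb^{d/2}+o(1)\qquad\text{as }r\to0 .
\]
The left side controls the $L^{2d/(d-2)}$ norm of $c_P-u_G$ on $B(y,b)$. Hence $|c_P-u_G(y)|\le Cb+o(1)$.

As $b\to0$, the set $G''\setminus G$ lies in a shrinking neighborhood of a fixed polygonal path that avoids $y_0$. Now take functions $0\le\zeta\le1$ that equal one on this neighborhood and tend to zero in $H^1$. Comparison with $u_G-(u_G-c_G)\zeta$ shows that $u_{G''}\to u_G$ in $H^1$. Therefore $c_{G''}\to c_G$, and $u_{G''}(y_0)\to u_G(y_0)$ by interior estimates. In particular, $G''$ is good for small $b$.

Finally, as $r\to0$, the Wiener process started at $x_0$ hits $\overline{B(x',r)}$ before leaving $B(x_0,\sqrt r)$ with probability $(1+\theta)^{2-d}+o(1)$. The time this takes tends to zero in probability. By \eqref{rep}, both $|u_{G'}(x_0)-c_P|$ and $|u_{G''}(x_0)-c_{G''}|$ are at most $2d\theta+o(1)$. Thus $u_{G'}(x_0)$ can be made arbitrarily close to $u_G(y_0)$, and $u_{G''}(x_0)$ arbitrarily close to $c_G$. The lemma follows, since $G$ is good. \qed

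\medskip
\noindent{\it Proof of Theorem~\ref{nohyp}(b).} Iterating Lemma~\ref{dumb}, we obtain simple sets $G_0\subset G_1\subset\cdots$ such that
\[
|u_{G_{2i+1}}(x_0)-u_{G_{2i+2}}(x_0)|>2\gamma,\qquad i\ge0,
\]
and such that $D=\bigcup_jG_j$ is a domain with $x_0\in\partial D$. Choose smooth functions $a_j\ge0$ with $\{a_j>0\}=G_j$. We will take $a=\sum_j\alpha_ja_j$ with $\alpha_j>0$.

For fixed $\eps$, the value $R^\eps f(x_0)$ depends continuously on $a$ in the uniform norm, by the energy estimate and the De Giorgi--Nash bound. Given $\alpha_0,\dots,\alpha_j$, choose $\eps_j<1/(j+1)$ so that, for the coefficient $\sum_{i\le j}\alpha_ia_i$, the value $R^{\eps_j}f(x_0)$ is within $\gamma/4$ of $u_{G_j}(x_0)$. Then require the later $\alpha_i$ to be so small that together they change this value by less than $\gamma/4$. We also require the series to converge in $C^\infty$.

For the resulting coefficient, $|R^{\eps_{2i+1}}f(x_0)-R^{\eps_{2i+2}}f(x_0)|>\gamma$ for all $i$. The function $f$ vanishes on $\overline D$, so $f\in C(U')$. Weak convergence of $Y^{x_0,\eps}$ would therefore imply convergence of $R^\eps f(x_0)$, which we have just ruled out. \qed

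\end{document}
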